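\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}

\newcommand{\bfu}{{\boldsymbol u}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\bfw}{{\boldsymbol w}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfz}{{\boldsymbol z}}
\newcommand{\bfalpha}{{\boldsymbol \alpha}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}

\title{On the Minimal Number of DNA Labels\\ over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{DNA labeling}, a sequence is observed only through the occurrences of a prescribed set of patterns, called labels. Let $s(\ell,q)$ be the minimal number of labels of length $\ell$ over $q$ symbols that achieve the full labeling capacity $\log_2q$. Hanania et al.\ determined $s(2,q)$, which is asymptotic to $\frac34q^2$. For longer labels, the leading coefficient $\sigma_\ell=\lim_{q\to\infty}s(\ell,q)/q^\ell$ was known to lie between about $1/\ell$ and $2/\ell$. We prove that $\frac{2}{\ell+1}<\sigma_\ell\le\frac{2}{\ell+1}\bigl(1+\binom{\ell}{3}^{-1}\bigr)$ for every $\ell\ge3$. Thus $\sigma_\ell=\frac2{\ell+1}+O(\ell^{-4})$, and the error term never vanishes. This answers a question of Cao, Wei and Zhang with the optimal constant. We also let the length grow with the alphabet, and show that $s(\ell,q)=2q^\ell/(\ell+\lceil\log_q\ell\rceil+o(1))$ whenever $\ell$ is far, in ratio, from the powers of $q$.
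\end{abstract}

\section{Introduction}\label{sec:intro}

A DNA molecule can be examined by attaching fluorescent markers to chosen patterns and recording where the markers appear. Hanania, Bar-Lev, Nogin, Shechtman and Yaakobi~\cite{HBNSY} modeled this process as a channel and defined its information rate, the \emph{labeling capacity}. Every pattern requires its own probe, so one would like to know how few patterns suffice to lose no rate.

In this model, a set of patterns of length $\ell$, the \emph{labels}, is fixed. For each position of the input, the output tells which label starts there, if any. For example, with the labels $\bfalpha_1=ACG$ and $\bfalpha_2=TTA$, the inputs $ACGGTTAC$ and $ACGATTAC$ both give the output $(1,0,0,0,2,0,0,0)$. The fourth symbol is lost, because no label covers it and its surroundings do not determine it. The minimal number of labels of length $\ell$ over an alphabet of size $q$ that achieve the capacity $\log_2q$ is denoted by $s(\ell,q)$.

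The main result of~\cite{HBNSY}, which rests on an extremal theorem of Huang and Zhan~\cite{HZ}, is that $s(2,q)=q^2-\lfloor(q+1)^2/4\rfloor$. Over a large alphabet, three quarters of all pairs are therefore needed. Hofmeister, Gruica, Hanania, Bitar and Yaakobi~\cite{HGHBY} extended the problem to all lengths by means of de Bruijn graphs. They showed that $s(\ell,q)/q^\ell\to0$ for fixed $q$, and gave the first bounds on
\[
\sigma_\ell\triangleq\lim_{q\to\infty}\frac{s(\ell,q)}{q^\ell}.
\]
Cao, Wei and Zhang~\cite{CWZ} recently improved these bounds to $\frac1\ell+\frac{3}{4\ell(\ell-1)}\le\sigma_\ell\le\frac2\ell$ for $\ell\ge4$. They asked whether their bound $2/\ell$ can be improved by a term of order $\ell^{-2}$.

Our main result is that for every $\ell\ge3$,
\begin{equation}\label{eq:main}
\frac{2}{\ell+1}<\sigma_\ell\le\frac{2}{\ell+1}+\frac{12}{(\ell+1)\ell(\ell-1)(\ell-2)}.
\end{equation}
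The gap between the bounds drops from order $\ell^{-1}$ to order $\ell^{-4}$. In particular, the improvement asked for in~\cite{CWZ} exists, and its size is $\frac{2}{\ell(\ell+1)}-O(\ell^{-4})$. One might guess from the upper bound that $\sigma_\ell=2/(\ell+1)$ for some or all large $\ell$. The strict inequality shows that this is false for every length.

The second part of this work concerns alphabets that are not large compared with the length. We prove that
\begin{equation}\label{eq:stair}
s(\ell,q)=\frac{2q^\ell}{\ell+j+o(1)}\qquad\text{whenever}\quad \ell/q^{j-1}\to\infty\ \text{ and }\ \ell/q^{j}\to0,
\end{equation}
where $j$ is a positive integer that may vary with $\ell$. So the denominator $\ell+1$ in~\eqref{eq:main} is the first step of a staircase, which rises by one each time $\ell$ passes a power of $q$.

Several of our tools come from earlier work. Selecting the smallest item in a sliding window is the minimizer method of Schleimer, Wilkerson and Aiken~\cite{SWA} and Roberts et al.~\cite{RHHMY}. The windows at which the selection changes form a hitting set~\cite{ZKM}, and the bound $2/\ell$ of~\cite{CWZ} is obtained from a set of this kind. Our constructions start from this set, and the new part is to find which of its members can be removed. The lower bound counts labels on cyclic words, as Kille et al.~\cite{Kille} do for sampling schemes. Their argument, combined with the structural theorem of~\cite{CWZ}, would also give the non-strict inequality $\sigma_\ell\ge2/(\ell+1)$. For the strict inequality we use Ramsey's theorem, which Trotter and Winkler~\cite{TW} applied to a related problem on shift graphs.

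The paper is organized as follows. Section~\ref{sec:defs} gives the definitions and a criterion for full capacity. Section~\ref{sec:lower} proves a lower bound for all $\ell$ and $q$. Section~\ref{sec:fixed} treats labels of a fixed length and proves~\eqref{eq:main}. Section~\ref{sec:growing} treats labels of growing length and proves~\eqref{eq:stair}. Section~\ref{sec:concl} states what remains open.

\section{Definitions and Preliminaries}\label{sec:defs}

Throughout, $q,\ell\ge2$. Let $\Sigma_q=\{0,\ldots,q-1\}$ and $[n]=\{1,\ldots,n\}$. Intervals of positions, such as $[a,b]$ and $[a,b)$, consist of integers. For a sequence $\bfx$, write $\bfx_{[i;k]}=(x_i,\ldots,x_{i+k-1})$. A \emph{window} is a substring of length $\ell$.

\begin{definition}[\cite{HBNSY}]
Let $\cA=\{\bfalpha_1,\ldots,\bfalpha_k\}\subseteq\Sigma_q^\ell$ be a set of labels.
\begin{itemize}
\item The \textbf{\emph{labeling sequence}} of $\bfx\in\Sigma_q^n$ is $L_\cA(\bfx)=(c_1,\ldots,c_n)$, where $c_i=t$ if $i\le n-\ell+1$ and $\bfx_{[i;\ell]}=\bfalpha_t$, and $c_i=0$ if there is no such $t$.
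\item The \textbf{\emph{labeling capacity}} of $\cA$ is
\[
\mathsf{cap}(\cA)\triangleq\limsup_{n\to\infty}\frac1n\log_2\bigl|\{L_\cA(\bfx):\bfx\in\Sigma_q^n\}\bigr|.
\]
We say that $\cA$ has \textbf{\emph{full capacity}} if $\mathsf{cap}(\cA)=\log_2q$.
\end{itemize}
\end{definition}

\begin{problem}[\cite{HBNSY}]
Find $s(\ell,q)$, the minimal size of a set $\cA\subseteq\Sigma_q^\ell$ of full capacity.
\end{problem}

The limit $\sigma_\ell$ exists~\cite{HGHBY,CWZ}. We use this fact only for notation, since our bounds apply to the lower and upper limits directly.

\begin{definition}
A word is \textbf{\emph{label-free}} if none of its windows is a label. If two consecutive occurrences of labels in a sequence start at positions $i<i'$, then the interval $[i+\ell,i')$ is the \textbf{\emph{hole}} between them. It is empty when $i'-i\le\ell$.
\end{definition}

The next lemma is the path uniqueness criterion of~\cite{HBNSY,HGHBY} in the form that we need. We include its short proof.

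\begin{lemma}\label{lem:crit}
Let $\cA\subseteq\Sigma_q^\ell$.
\begin{enumerate}
\item If $\cA$ has full capacity, then a label-free word of length at least $\ell$ is determined by its length, its first $\ell-1$ symbols and its last $\ell-1$ symbols.
\item If $\cA$ is nonempty, and the content of every hole is determined by its length and the two labels that bound it, then $\cA$ has full capacity.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Suppose that two distinct label-free words $\bfu,\bfv$ of length $m$ share their first and last $\ell-1$ symbols. If an occurrence of $\bfu$ in a sequence is replaced by $\bfv$, then every window that changes lies inside this occurrence. Hence the labeling sequence does not change. Cut the input into blocks of length $m$ and a shorter remainder, and replace every block equal to $\bfu$ by $\bfv$. This shows that there are at most $(q^m-1)^{\lfloor n/m\rfloor}q^m$ labeling sequences, so $\mathsf{cap}(\cA)<\log_2q$.

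2) Fix $\bfalpha\in\cA$. In a sequence that starts and ends with $\bfalpha$, every position lies in an occurrence of a label or in a hole. So these $q^{n-2\ell}$ sequences have distinct labeling sequences.
\end{IEEEproof}

\section{A Lower Bound on the Number of Labels}\label{sec:lower}

In this section we count labels on cyclic words that are slightly longer than the labels. Such a word cannot be covered by one label, and so it almost always carries at least two.

\begin{theorem}\label{thm:lower}
For every integer $j\ge1$,
\[
s(\ell,q)\ge\frac{2q^\ell}{\ell+j}\cdot\frac{1-q^{-j-1}}{1+q^{-j}}.
\]
In particular, $s(\ell,q)\ge\frac{2q^\ell}{\ell+1}\bigl(1-\frac1q\bigr)$.
\end{theorem}
\begin{IEEEproof}
Let $\cA$ have full capacity, and put $\mu=|\cA|/q^\ell$ and $m=\ell+j$. Choose $\bfx\in\Sigma_q^m$ uniformly at random. Let $T$ be the number of $i\in[m]$ for which $(x_i,\ldots,x_{i+\ell-1})\in\cA$, where the indices are taken modulo $m$. Then $\E T=m\mu$.

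If $T=0$, then $x_1\cdots x_mx_1\cdots x_{\ell-1}$ is label-free. By Lemma~\ref{lem:crit}, $\bfx$ is determined by its first $\ell-1$ symbols. Hence $\Pr(T=0)\le q^{-j-1}$.

Suppose that $T=1$ and that the label starts at $i=1$. Then $x_2\cdots x_mx_1\cdots x_{\ell-1}$ is label-free. Its first and last $\ell-1$ symbols can be read from the label $x_1\cdots x_\ell$, so this label determines $\bfx$. The same holds for each of the $m$ starting positions. Hence $\Pr(T=1)\le m|\cA|/q^m=m\mu q^{-j}$.

Since $\E T\ge2+\Pr(T\ge3)-\Pr(T=1)-2\Pr(T=0)$, we obtain
\begin{equation}\label{eq:cycle}
m\mu\,(1+q^{-j})\ge2(1-q^{-j-1})+\Pr(T\ge3).
\end{equation}
Dropping the last term proves the theorem.
\end{IEEEproof}

\section{The Minimal Number of Labels of a Fixed Length}\label{sec:fixed}

We first construct a set of labels that nearly meets Theorem~\ref{thm:lower} with $j=1$. We then show that, as $q\to\infty$, no set meets it.

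\subsection{A Construction}

Let $\ell\ge4$ and $d=\ell-1$. Order the positions of a word by their symbols, and among equal symbols regard the position further to the left as smaller. The \emph{ranking} of the word is the list of its positions from the smallest to the largest.

As in~\cite{CWZ}, we use a function from $\Sigma_q^d$ to $\{0,\ldots,d\}$ that is strictly monotone along label-free words. The position of the smallest symbol takes only $d$ values. We use all $d+1$ values by pointing at a gap next to this position, where gap $i$ lies between positions $i$ and $i+1$.

\begin{construction}\label{con:gap}
For $\bfv\in\Sigma_q^d$ with smallest position $i$, define $g(\bfv)\in\{0,\ldots,d\}$ as follows.
\begin{itemize}
\item If $1<i<d$, then $g(\bfv)=i-1$ if position $i-1$ is smaller than position $i+1$, and $g(\bfv)=i$ otherwise.
\item If $i=1$, then $g(\bfv)=1$ if the second smallest position is $2$, and $g(\bfv)=0$ otherwise.
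\item If $i=d$, then $g(\bfv)=d-1$ if the second smallest position is $d-1$, and $g(\bfv)=d$ otherwise.
\end{itemize}
The set of labels is $\cA_1=\{\bfw\in\Sigma_q^\ell: g(\bfw_{[2;d]})\ge g(\bfw_{[1;d]})\}$.
\end{construction}

\begin{example}
Let $\ell=5$. The word $(0,1,4,2,3)$ is not a label, although its minimum is at an end, since $g(0,1,4,2)=1$ and $g(1,4,2,3)=0$. The word $(1,0,2,4,3)$ is a label, since $g(1,0,2,4)=g(0,2,4,3)=1$. Of the $120$ rankings, $48$ have the minimum at an end. The construction removes $8$ of these and adds $4$ others, which leaves $44$.
\end{example}

\begin{lemma}\label{lem:rankings}
A word $\bfw\in\Sigma_q^\ell$ belongs to $\cA_1$ if and only if its ranking begins with
\[
(1,k)\text{ for some }k\ne2,\qquad(1,2,3),\qquad\text{or}\qquad(2,1,3),
\]
or with the image of one of these under the reflection $i\mapsto\ell+1-i$.
\end{lemma}
\begin{IEEEproof}
Write $g'=g(\bfw_{[1;d]})$ and $g''=g(\bfw_{[2;d]})$. Both depend only on the ranking of $\bfw$. Reflecting the ranking replaces $(g',g'')$ by $(d-g'',d-g')$, which preserves the condition $g''\ge g'$. So we may assume that the smallest position $i$ of $\bfw$ is at most $\ell-2$. There are three cases.
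\begin{enumerate}
\item $3\le i\le\ell-2$. The smallest position is interior in both subwords, and has the same two neighbors in both. Hence $g''=g'-1$, and $\bfw\notin\cA_1$.
\item $i=2$. Here $g'\in\{1,2\}$ and $g''\in\{0,1\}$, so $\bfw\in\cA_1$ exactly when $g'=g''=1$. This says that position $1$ is smaller than position $3$, and that position $3$ is the smallest of $3,\ldots,\ell$. That is, the ranking begins with $(2,1,3)$.
\item $i=1$. Here $g'\le1$, so $\bfw\notin\cA_1$ exactly when $g'=1$ and $g''=0$. Now $g''=0$ holds exactly when the ranking begins with $(1,2,k)$ for some $k\ne3$, and this implies $g'=1$.
\end{enumerate}
These cases give the stated list.
\end{IEEEproof}

\begin{theorem}\label{thm:upper}
For all $\ell\ge4$ and $q\ge2$,
\[
\frac{s(\ell,q)}{q^\ell}\le\frac{2}{\ell+1}\left(1+\binom{\ell}{3}^{-1}\right)+\frac{16}{q}.
\]
\end{theorem}
\begin{IEEEproof}
Constant words belong to $\cA_1$. Across a window that is not a label, $g$ decreases by at least one. Since $0\le g\le\ell-1$, at most $\ell-1$ consecutive windows are not labels. So all holes are empty, and $\cA_1$ has full capacity by Lemma~\ref{lem:crit}.

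The fraction of the $\ell!$ rankings that are listed in Lemma~\ref{lem:rankings} is
\[
\theta=2\left(\frac1\ell-\frac1{\ell(\ell-1)}+\frac{2}{\ell(\ell-1)(\ell-2)}\right)=\frac{2(\ell^2-4\ell+6)}{\ell(\ell-1)(\ell-2)}=\frac{2}{\ell+1}\left(1+\binom{\ell}{3}^{-1}\right),
\]
where we used $(\ell+1)(\ell^2-4\ell+6)=\ell(\ell-1)(\ell-2)+6$.

It remains to account for equal symbols. Let $U_1,\ldots,U_\ell$ be independent uniform real numbers between $0$ and $1$, and put $w_i=\lfloor qU_i\rfloor$. Then $\bfw$ is uniform in $\Sigma_q^\ell$. Let $B$ be the event that two of the four smallest $U_i$ give the same symbol. Outside $B$, the ranking of $\bfw$ and that of $(U_1,\ldots,U_\ell)$ have the same first three entries. Hence
\[
\Pr(\bfw\in\cA_1)\le\theta+\Pr(B,\ \bfw\in\cA_1).
\]
Two consecutive order statistics differ by less than $1/q$ with probability $1-(1-1/q)^\ell\le\ell/q$, so $\Pr(B)\le3\ell/q$. The number $M$ of positions that hold the minimal symbol of $\bfw$ satisfies
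\[
\E M=\frac{\ell}{q}\sum_{k=1}^q\Bigl(\frac kq\Bigr)^{\ell-1}\le1+\frac\ell q.
\]
By symmetry, the probability that $B$ occurs and a given position holds the minimal symbol is
\[
\frac{\E[M\mathbf 1_B]}{\ell}\le\frac{\E[M-1]+\Pr(B)}{\ell}\le\frac4q.
\]
In a label, one of the positions $1,2,\ell-1,\ell$ holds the minimal symbol. Thus $\Pr(B,\ \bfw\in\cA_1)\le16/q$.
\end{IEEEproof}

\subsection{The Lower Bound Is Not Attained}

By~\eqref{eq:cycle}, equality in $\sigma_\ell\ge2/(\ell+1)$ would require almost every cyclic word of length $\ell+1$ to carry at most two labels. The next theorem rules this out.

\begin{theorem}\label{thm:strict}
Let $\ell\ge2$. Let $R$ be an integer, as provided by Ramsey's theorem, such that every $2$-coloring of the $\ell$-subsets of $[R]$ has a set of $3\ell-1$ elements whose $\ell$-subsets all have the same color. Then
\[
\sigma_\ell\ge\frac{2+R^{-\ell-1}}{\ell+1}.
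\]
\end{theorem}
\begin{IEEEproof}
Let $\cA\subseteq\Sigma_q^\ell$ have full capacity. Let $\eta=\Pr(T\ge3)$, with $T$ as in the proof of Theorem~\ref{thm:lower} for $j=1$. We claim that
\begin{equation}\label{eq:ramsey}
R^{2\ell-1}q^{-1}+R^{\ell+1}\eta\ge1.
\end{equation}
The theorem follows by inserting~\eqref{eq:ramsey} into~\eqref{eq:cycle} and letting $q\to\infty$.

Suppose that~\eqref{eq:ramsey} fails. Choose $\xi_1,\ldots,\xi_R\in\Sigma_q$ independently and uniformly. Say that a sequence of distinct indices $(i_1,\ldots,i_k)$ \emph{spells} the word $\xi_{i_1}\cdots\xi_{i_k}$, and note that this word is uniformly distributed. By Lemma~\ref{lem:crit}, a uniform word of length $2\ell-1$ is label-free with probability at most $1/q$. By the union bound, the $\xi_i$ can therefore be fixed so that the following hold.
\begin{enumerate}
\item[(P1)] No sequence of $2\ell-1$ distinct indices spells a label-free word.
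\item[(P2)] Every sequence of $\ell+1$ distinct indices spells a word with at most two labels among its $\ell+1$ cyclic windows.
\end{enumerate}

Color an $\ell$-subset of $[R]$ according to whether it spells a label when written in increasing order. Let $H$ be a monochromatic set of size $3\ell-1$. Applying (P1) to an increasing sequence in $H$, we see that every increasing sequence of $\ell$ elements of $H$ spells a label.

Let $\bfv z\bfu$ be an increasing sequence of $\ell+1$ elements of $H$, where $z$ is a single index and $\bfv,\bfu$ are nonempty. The cyclic window that omits its first index and the one that omits its last index are both increasing, so both spell labels. By (P2), the cyclic window that omits $z$, namely $\bfu\bfv$, does not spell a label.

Finally, write $H$ in increasing order as $H_1\,z_1\,H_2\,z_2\,H_3$, where each block $H_i$ has length $\ell-1$. Consider the sequence $H_3H_2H_1$. Each of its windows meets exactly two blocks. So it has the form $\bfu\bfv$, where $\bfu$ is a nonempty suffix of $H_{i+1}$ and $\bfv$ is a nonempty prefix of $H_i$, for some $i\in\{1,2\}$. As $\bfv z_i\bfu$ is increasing, this window does not spell a label. Hence $H_3H_2H_1$ spells a label-free word of length $3\ell-3\ge2\ell-1$, which contradicts (P1).
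\end{IEEEproof}

Theorems~\ref{thm:upper} and~\ref{thm:strict} together give our main result. For $\ell=3$ the upper bound below equals $1$ and is trivial.

\begin{corollary}\label{cor:main}
For every $\ell\ge3$,
\[
\frac2{\ell+1}<\sigma_\ell\le\frac{2}{\ell+1}\left(1+\binom{\ell}{3}^{-1}\right).
\]
\end{corollary}

In the language of~\cite{HGHBY,CWZ}, the limiting edge density of the largest path unique subgraph of the $d$-dimensional de Bruijn graph is $1-\sigma_{d+1}=\frac{d}{d+2}-O(d^{-4})$. Our lower bound on $\sigma_\ell$ improves that of~\cite{CWZ} for all $\ell\ge3$, and our upper bound improves theirs for all $\ell\ge5$. Table~\ref{tab} gives some values. For $\ell=3$, the upper bound found by computer search in~\cite{CWZ} remains the best.

\begin{table}[h]
\centering
\caption{Bounds on $\sigma_\ell$, rounded outward.}\label{tab}
\begin{tabular}{|c||c|c||c|c|}
\hline
$\ell$ & Lower, \cite{CWZ} & Lower, Corollary~\ref{cor:main} & Upper, Corollary~\ref{cor:main} & Upper, \cite{CWZ}\\
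\hline\hline
3 & 0.4444 & 0.5000 & -- & 0.5520\\
4 & 0.3125 & 0.4000 & 0.5000 & 0.5000\\
5 & 0.2375 & 0.3333 & 0.3667 & 0.4000\\
6 & 0.1916 & 0.2857 & 0.3000 & 0.3334\\
10 & 0.1083 & 0.1818 & 0.1834 & 0.2000\\
20 & 0.0519 & 0.0952 & 0.0954 & 0.1000\\
\hline
\end{tabular}
\end{table}

\section{The Minimal Number of Labels of Growing Length}\label{sec:growing}

Construction~\ref{con:gap} leaves no holes. When $q^{j-1}$ is much smaller than $\ell$, it pays to leave holes of up to $j-1$ symbols and to recover them from their surroundings. In this section we show that doing so matches Theorem~\ref{thm:lower}.

\subsection{A Construction with Holes}

Let $j=\lceil\log_q\ell\rceil$, and set
\[
r=j-1,\qquad K=r+\lceil5\log_2\ell\rceil,\qquad D=K+2r,\qquad b=\ell-K-3r,\qquad\varepsilon=\frac{10\ln\ell}{\ell}.
\]
All constants implied by $O(\cdot)$ are absolute. Note that $r,K,D=O(\log\ell)$. We assume that $\ell$ exceeds an absolute constant, so that $b\ge\ell/2>2D$ and $\varepsilon<1$.

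Fix a function $\rho$ that assigns a real number between $0$ and $1$ to each word in $\Sigma_q^K$. The \emph{value} of a position $p$ in a sequence $\bfx$ is $\rho(\bfx_{[p;K]})$. In this section positions are ordered by their values, and ties are again broken to the left. A position is \emph{low} if its value is at most $\varepsilon$.

The \emph{window at time $u$} occupies the $\ell$ positions
\[
[u-2r,\ u+b+K+r).
\]
It determines the values of the positions in $[u-2r,u+b+r]$.

\begin{definition}
Let $a(u)$ be the smallest position of $[u,u+b)$ in the above order.
\begin{itemize}
\item Time $u$ is an \textbf{\emph{exit}} if the smallest position of $[u,u+b]$ in this order is $u$, and an \textbf{\emph{entry}} if it is $u+b$. Exits and entries are called \textbf{\emph{changes}}. At a change, $a(u+1)$ lies to the right of $a(u)$. At all other times, $a(u+1)=a(u)$.
\item A change at time $u$ is \textbf{\emph{short}} if $a(u+1)-a(u)\le D$, and \textbf{\emph{long}} otherwise.
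\item Time $u$ is \textbf{\emph{crowded}} if $u+b$ is low and $[u+b-2D,u+b)$ contains at least two low positions.
\end{itemize}
\end{definition}

The next definition gives the rule by which holes will be filled.

\begin{definition}
Let $I$ be an interval with $1\le|I|\le r$, and let $P(I)$ be the set of the $r-|I|+1$ positions $p$ with $I\subseteq[p+K-r,p+K)$. Fix the symbols outside $I$. The \emph{score} of a filling of $I$ is the least value that a position of $P(I)$ has under this filling. The \textbf{\emph{preferred filling}} of $I$ is the lexicographically first filling of least score.
\end{definition}

The preferred filling depends only on $|I|$, the $K$ symbols before $I$ and the $r$ symbols after $I$.

\begin{construction}\label{con:holes}
A change at time $u$ is \emph{omitted} in the following two cases.
\begin{enumerate}
\item[(O1)] It is short, and both $a(u)$ and $a(u+1)$ are low.
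\item[(O2)] It is a long entry, and there is an $i\in[2r]$ such that time $u-i$ is a long exit and every nonempty subinterval of
\[
J(u,i)\triangleq[u+b+K+r-i,\ u+b+K)
\]
holds its preferred filling.
\end{enumerate}
The set $\cA_\rho$ consists of the windows whose time is crowded or is a change that is not omitted.
\end{construction}

The interval $J(u,i)$ is empty for $i\le r$. Otherwise it consists of the last $i-r\le r$ positions of $[u+b,u+b+K)$. All the conditions in the construction can be checked from the window at time $u$, so $\cA_\rho$ is a well-defined subset of $\Sigma_q^\ell$.

\begin{lemma}\label{lem:decode}
For every $\rho$, the set $\cA_\rho$ has full capacity.
\end{lemma}
\begin{IEEEproof}
The time of a constant window is an exit, and if this exit is omitted then the time is crowded. So $\cA_\rho$ is nonempty. By Lemma~\ref{lem:crit}, it is enough to show that every nonempty hole has length at most $r$ and holds its preferred filling. Indeed, the symbols that determine this filling lie in the two labels that bound the hole.

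Let $u<u'$ be the times of two consecutive labels, with $u'-u>\ell$. The hole between them is
\[
I=[u+b+K+r,\ u'-2r).
\]
Strictly between $u$ and $u'$, every change is omitted and no time is crowded. Let $e$ be the last time strictly between $u$ and $u'$ at which a change is omitted by (O2). If there is none, let $e=u$. Then all the changes strictly between $e$ and $u'$ are omitted by (O1).

We claim that there is at most one such change. Otherwise, the last two of them show that $a(u')$ is low and that $[a(u')-2D,a(u'))$ contains two low positions. So the time $a(u')-b$ is crowded. This time lies in $[u'-b,u')$, and hence strictly between $u$ and $u'$, which is impossible. The claim gives
\begin{equation}\label{eq:reach}
u'\le a(u')\le a(e+1)+D\le e+b+D.
\end{equation}

Since $b+D\le\ell<u'-u$, it follows that $e\ne u$. Let $i$ be as in (O2) for the time $e$. A long exit is never omitted, so $e-i$ is not strictly between $u$ and $u'$. Thus $u\ge e-i$. Also, $u'-2r\le e+b+K$ by~\eqref{eq:reach}. These two inequalities say that $I\subseteq J(e,i)$. Hence $|I|\le r$, and $I$ holds its preferred filling.
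\end{IEEEproof}

\subsection{The Number of Labels}

\begin{lemma}\label{lem:count}
There is a function $\rho$ for which
\[
\frac{|\cA_\rho|}{q^\ell}\le\frac2\ell-\frac{2j}{\ell^2}+O\left(\frac{q^{j-1}+\log^5\ell}{\ell^3}\right).
\]
\end{lemma}
\begin{IEEEproof}
Choose the numbers $\rho(\bfz)$ independently and uniformly. Call a window \emph{generic} if its substrings of length $K-r$ are distinct. Two given substrings of this length in a uniform word are equal with probability $q^{-(K-r)}\le\ell^{-5}$, also when they overlap. So all but a fraction $\ell^{-3}$ of the windows are generic. It therefore suffices to prove the stated bound for the probability, over $\rho$, that a fixed generic window belongs to $\cA_\rho$. Let $u$ be its time. The values of its positions are independent and uniform.

\emph{Changes and crowded times.} Time $u$ is a change with probability $2/(b+1)$. It is crowded with probability at most $\binom{2D}{2}\varepsilon^3=O(\ell^{-3}\log^5\ell)$.

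\emph{Rule (O1).} At a change, $a(u)$ and $a(u+1)$ are the two smallest positions of $[u,u+b]$. So $u$ is a short change with probability $2D/(b(b+1))$. The probability that $[u,u+b]$ has fewer than two low positions is at most $(b+1)(1-\varepsilon)^b\le\ell^{-4}$. Hence
\begin{equation}\label{eq:O1}
\Pr(\text{O1})\ge\frac{2D}{b(b+1)}-\ell^{-4}=\frac{2D}{\ell^2}+O\left(\frac{\log^2\ell}{\ell^3}\right).
\end{equation}

\emph{Rule (O2).} Let $N=b+2r+1$. For $i\in[2r]$, let $E_i$ be the event that $u-i$ and $u+b$ are, in some order, the two smallest of the $N$ positions in $[u-2r,u+b]$. These events are disjoint, and each has probability $2/(N(N-1))$. On $E_i$, time $u$ is an entry and time $u-i$ is an exit. Given $E_i$, the other $N-2$ positions are in uniformly random order. So $a(u)$ is uniform in $[u,u+b)$, and $a(u-i+1)$ is uniform in $[u-i+1,u-i+b]$. Each of the two changes is therefore short with conditional probability $D/b$.

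Suppose that a nonempty interval $I\subseteq J(u,i)$ does not hold its preferred filling. Since $u+b\in P(I)$, the score of its actual filling is at most the value of $u+b$. So some other filling of $I$ creates, at some $p\in P(I)$, a word $\bfz\in\Sigma_q^K$ for which $\rho(\bfz)$ is at most the value of $u+b$.

Fix such a choice of $I$, another filling and $p$. The word $\bfz$ does not occur in the window. Indeed, its first $K-r$ symbols are those of the window at $p$, so by genericity it could occur only at $p$, and there it differs from the window on $I$. Thus $\rho(\bfz)$ is independent of the values in the window. Given $E_i$, it is at most the value of $u+b$ with probability at most $2/(N+1)$.

We count these choices over all $i$. For $|I|=h$, there are at most $r-h+1$ options for each of $i$, $I$ and $p$, and fewer than $q^h$ fillings. Their total number is at most
\[
\sum_{h=1}^r(r-h+1)^3q^h\le q^r\sum_{k\ge0}(k+1)^32^{-k}=52q^r.
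\]
By the union bound,
\begin{equation}\label{eq:O2}
\Pr(\text{O2})\ge\frac{2}{N(N-1)}\left(2r\Bigl(1-\frac{2D}{b}\Bigr)-\frac{104\,q^r}{N+1}\right)=\frac{4r}{\ell^2}+O\left(\frac{q^r+\log^2\ell}{\ell^3}\right).
\end{equation}

\emph{The total.} The events (O1) and (O2) are disjoint, and each implies that $u$ is a change. Moreover,
\[
\frac{2}{b+1}=\frac2\ell+\frac{2(K+3r-1)}{\ell^2}+O\left(\frac{\log^2\ell}{\ell^3}\right).
\]
Subtract~\eqref{eq:O1} and~\eqref{eq:O2}, and add the probability of a crowded time. The coefficient of $\ell^{-2}$ becomes
\[
2(K+3r-1)-2(K+2r)-4r=-2(r+1)=-2j,
\]
and the error terms are as stated.
\end{IEEEproof}

We can now combine the construction with the lower bound.

\begin{theorem}\label{thm:stair}
There is an absolute constant $C$ such that for all $\ell,q\ge2$, with $j=\lceil\log_q\ell\rceil$,
\[
s(\ell,q)=\frac{2q^\ell}{\ell+j+\Delta},\qquad\text{where}\qquad-C\,\frac{q^{j-1}+\log^5\ell}{\ell}\le\Delta\le\frac{4\ell}{q^j}.
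\]
\end{theorem}
\begin{IEEEproof}
Put $y=q^{-j}\le1/2$. By Theorem~\ref{thm:lower},
\[
\frac{2q^\ell}{s(\ell,q)}\le(\ell+j)\frac{1+y}{1-y/2}\le(\ell+j)(1+2y).
\]
As $j\le\ell$, this gives the upper bound on $\Delta$.

Let $Q=q^{j-1}+\log^5\ell$. Since $2/\ell-2j/\ell^2\le2/(\ell+j)$, Lemmas~\ref{lem:decode} and~\ref{lem:count} give
\[
\frac{s(\ell,q)}{q^\ell}\le\frac{2}{\ell+j}\bigl(1+O(Q/\ell^2)\bigr).
\]
Hence $2q^\ell/s(\ell,q)\ge\ell+j-O(Q/\ell)$. The finitely many lengths excluded at the start of this section are covered by $s(\ell,q)\le q^\ell$ after increasing $C$.
\end{IEEEproof}

If $\ell/q^{j-1}\to\infty$ and $\ell/q^j\to0$, then both bounds on $\Delta$ tend to zero, which proves~\eqref{eq:stair}. The following is a special case.

\begin{corollary}
Let $\beta>0$ be fixed, with $1/\beta$ not an integer. If $\ell\to\infty$ and $q=\ell^{\beta+o(1)}$, then
\[
s(\ell,q)=\frac{2q^\ell}{\ell+\lceil1/\beta\rceil+o(1)}.
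\]
\end{corollary}

\section{Conclusion}\label{sec:concl}

We showed that over a large alphabet, full capacity requires a fraction $\frac2{\ell+1}+O(\ell^{-4})$ of all labels of length $\ell$, and always strictly more than $\frac2{\ell+1}$. For growing lengths, we determined $2q^\ell/s(\ell,q)$ up to $o(1)$ away from the powers of $q$.

These results stop short of an exact formula. We do not determine $\sigma_\ell$ for any $\ell\ge3$, and the first open case is now $1/2<\sigma_3<0.552$. Nor do we know the order of $\sigma_\ell-\frac2{\ell+1}$, since the lower bound of Theorem~\ref{thm:strict} involves a hypergraph Ramsey number and is far smaller than $\ell^{-4}$. Lastly, when $\ell$ is within a constant factor of a power of $q$, which is always the case for a fixed alphabet, Theorem~\ref{thm:stair} shows only that $\Delta$ is bounded. The shape of the transition between two steps of the staircase remains open.

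\end{document}
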